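\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cond}{cond}

\begin{document}
\title[A short proof of the generalized Ohno--Nakagawa relations]
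{A short proof of the Ohno--Nakagawa relations for dihedral and Frobenius fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Rubinstein-Salzedo, and Thorne extended the Ohno--Nakagawa relations for cubic fields to an identity between counts of $D_\ell$-fields and $F_\ell$-fields of any odd prime degree $\ell$.

We give a short proof of their identity. The $F_\ell$-fields in question are the fields $\Q(\al^{1/\ell}+\al^{-1/\ell})$, with $\al$ of norm $1$ in a quadratic field $K$, and their discriminants can be read off from Eisenstein's criterion and Hensel's lemma. Class field theory enters only through the Hilbert class field of $K$.
\end{abstract}

\maketitle

\section{Introduction}

Write $N_3(D)$ for the number of cubic fields, up to isomorphism, whose discriminant is $D$. The following identity was found experimentally by Ohno \cite{O} and established by Nakagawa \cite{N}.

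\begin{theorem}[\cite{N,O}]\label{thm:ON}
Given a fundamental discriminant $D\neq 1,-3$, let $D^*$ be the discriminant of $\Q(\sqrt{-3D})$. Then
\[
N_3(D^*)+N_3(-27D)=\begin{cases} N_3(D) & \text{if $D<0$,}\\ 3N_3(D)+1&\text{if $D>0$.}\end{cases}
\]
\end{theorem}

This is an exact form of the reflection principle of Scholz \cite{Sch}. Cohen, Rubinstein-Salzedo, and Thorne \cite{CRT} generalized it to every odd prime degree $\ell$, and our purpose is to give a simpler proof of their result.

\medskip
Put $n=\frac{\ell-1}{2}$ and $\ell^*=(-1)^n\ell$, and let $\z$ be a primitive $\ell$th root of unity. Let $F_\ell$ be the group of maps $j\mapsto uj+c$ on $\F_\ell$ with $u\neq0$, and let $D_\ell$ be the dihedral subgroup where $u=\pm1$. A field of degree $\ell$ is an \emph{$F_\ell$-field} or a \emph{$D_\ell$-field} if its Galois closure has the corresponding group. Fields are counted up to isomorphism. As in \cite{CRT}, a discriminant also records a signature: a field of discriminant $A\Delta^n$, where $A>0$ and $\pm\Delta$ is a fundamental discriminant, is required to have $n$ pairs of complex embeddings if $\Delta<0$, and none if $\Delta>0$.

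Throughout, $D\neq1,\ell^*$ is a fundamental discriminant and $K=\Q(\sqrt D)$. The \emph{mirror field} of $K$ is $K'=\Q\big((\z-\z^{-1})\sqrt D\big)$, which is cyclic of degree $\ell-1$. Fix a primitive root $g$ modulo $\ell$, and let $\tau\in\Gal(K(\z)/K)$ send $\z$ to $\z^g$. The $F_\ell$-fields to be counted are those whose Galois closure $E'$ satisfies
\begin{equation}\label{eq:star}
K'\subset E',\qquad\text{and}\qquad \tau\sigma\tau^{-1}=\sigma^g\ \text{ for all }\sigma\in\Gal(E'/K'),
\end{equation}
where $\tau$ is restricted to $K'$ and then lifted to $E'$. We let $N^*_{F_\ell}(\cdot)$ count these fields by discriminant, while $N_{F_\ell}(\cdot)$ and $N_{D_\ell}(\cdot)$ count all $F_\ell$-fields and all $D_\ell$-fields. Finally, define the odd integer
\[
b=\begin{cases}
\ell-2&\text{if $\ell\nmid D$,}\\
(\ell-3)/2&\text{if $\ell\mid D$ and $\ell\equiv1\pmod4$,}\\
(\ell-5)/2&\text{if $\ell\mid D$ and $\ell\equiv3\pmod4$.}
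\end{cases}
\]

The two main theorems of \cite{CRT}, one for each sign of $D$, can now be stated together.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{CRT}}]\label{thm:main}
For every odd prime $\ell$ and every fundamental discriminant $D\neq1,\ell^*$,
\[
N^*_{F_\ell}\big(\ell^{b}(-D)^n\big)+N^*_{F_\ell}\big(\ell^{\ell}(-D)^n\big)=
\begin{cases} N_{D_\ell}(D^n)&\text{if $D<0$,}\\ \ell N_{D_\ell}(D^n)+1&\text{if $D>0$.}\end{cases}
\]
\end{theorem}

It is also shown in \cite{CRT} that for these discriminants the first half of \eqref{eq:star} is automatic, and that no further exponent of $\ell$ up to $\frac{3\ell-1}{2}$ can occur. We recover both facts, the second with no bound on the exponent.

\begin{theorem}\label{thm:extra}
Let $E$ be an $F_\ell$-field of discriminant $\ell^a(-D)^n$.
\begin{enumerate}
\item If $E$ satisfies \eqref{eq:star}, then $a\in\{b,\ell\}$, or else $a=2\ell-1$ and $\ell$ splits in $K$.
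\item If $a$ is odd, then the Galois closure of $E$ contains $K'$.
\end{enumerate}
\end{theorem}

For $\ell=3$ the second half of \eqref{eq:star} always holds, and we obtain Theorem~\ref{thm:ON}. For $\ell=5$ the condition disappears when $D$ and $5D$ are taken together.

\begin{corollary}[{\cite[Corollary 1.4]{CRT}}]\label{cor:five}
Let $D\ne1$ be a fundamental discriminant prime to $5$, and put $M=N_{D_5}(D^2)+N_{D_5}((5D)^2)$. Then $\sum_{a\in\{3,5,7\}}N_{F_5}\big(5^a(-D)^2\big)$ equals $M$ if $D<0$, and $5M+2$ if $D>0$.
\end{corollary}

{\itshape Earlier work.}
The proof in \cite{CRT} counts $F_\ell$-fields with a ray class group of $K'$. This group is transferred to $K(\z)$, paired with a Selmer group by way of a theorem of Hecke, and the Selmer group is then descended to $K$. The discriminants are found afterwards, from a Brauer relation, the Artin--Hasse logarithm, and an earlier study of ideals in cyclotomic extensions. Calegari observed \cite[Remark 1.6]{CRT} that one can argue instead from Poitou--Tate duality and the Greenberg--Wiles formula. O'Dorney \cite{OD1,OD2} developed that idea into a general method, based on Poisson summation, which reproves and extends the cubic case. Other proofs for $\ell=3$ are in \cite{Gao,OD0}.

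\medskip
{\itshape Methods of proof and summary of the paper.}
We construct the $F_\ell$-fields directly from elements of $K$. This removes the need for ray class groups, for any duality theorem, and for ideal theory in $K'$ or $K(\z)$. Apart from the Hilbert class field of $K$, the proof of Theorem~\ref{thm:main} uses only Galois theory, the units of a quadratic field, Hensel's lemma, and the basic properties of the different.

Several ingredients have precedents. The comparison with the Selmer group of $K$ is taken from \cite[\S3]{CRT}, where ideas of Lenstra are acknowledged. The radicals $\al^{1/\ell}+\al^{-1/\ell}$ go back to de Moivre. Imaoka and Kishi \cite{IK,K1,K2} used elements of quadratic fields to describe Frobenius extensions containing the mirror field, and polynomials of de Moivre's kind appear in \cite{CT}. Proposition~\ref{prop:bij} is a case of Kummer theory for a norm-one torus (see \cite{Og}, and \cite{OD3} for the dictionary with field extensions). For integral $\al$, discriminants of these fields were studied by Gassert \cite{Ga} with the Montes algorithm. Our contribution is the short and uniform discriminant computation of Proposition~\ref{prop:disc}, modelled on the classical one for pure cubic fields, and the resulting route to Theorem~\ref{thm:main}. None of the results mentioned in this paragraph is assumed.

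In Section~\ref{sec:prelim} we restate \eqref{eq:star} in terms of characters and count the $D_\ell$-fields. In Section~\ref{sec:kummer} we parametrize the $F_\ell$-fields and find their discriminants. Section~\ref{sec:proofs} completes the proofs, and Section~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

Let $G=\Gal(\Qbar/\Q)$, and let $I_p\subset G$ be an inertia group at $p$. We write $\chi\colon G\to\{\pm1\}$ for the character of $K$, and define $\om\colon G\to\F_\ell^\times$ by $s(\z)=\z^{\om(s)}$. A bar denotes conjugation in $K$.

\subsection{Group theory}

\begin{lemma}\label{lem:group}
A subgroup of $F_\ell$ either contains all the translations or fixes a point of $\F_\ell$.
\end{lemma}

\begin{proof}
If it contains no nontrivial translation, then it embeds in $\F_\ell^\times$ and so is cyclic. A generator is the identity or has $u\neq1$, and hence has a fixed point.
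\end{proof}

Let $\psi\colon G\to\F_\ell^\times$ be a character. We say that a $G$-set has \emph{type $\psi$} if it can be identified with $\F_\ell$ so that each $s\in G$ acts by a map
\[
j\longmapsto \psi(s)j+c(s).
\]
A field $E$ of degree $\ell$ has type $\psi$ if its set of embeddings in $\Qbar$ does. In that case the Galois group of its closure $E'$ contains the translations, and $s\sigma s^{-1}=\sigma^{\psi(s)}$ for each translation $\sigma$; in particular $E$ determines $\psi$. By Lemma~\ref{lem:group}, the subgroups of index $\ell$ in $D_\ell$ and $F_\ell$ are the point stabilizers. So the $D_\ell$-fields are the fields whose type has order $2$, and the $F_\ell$-fields are those whose type is surjective.

\subsection{The mirror field}
Since $K\not\subset\Q(\z)$, the pair $(\chi,\om)$ identifies $\Gal(K(\z)/\Q)$ with $\{\pm1\}\times\F_\ell^\times$. The character $\chi\om$ is therefore surjective, its kernel has fixed field $K'$, and $\chi\om(\tau)=g$. For an $F_\ell$-field of type $\psi$, condition \eqref{eq:star} says that $\ker\psi=\ker\chi\om$ and $\psi(\tau)=g$. As $\tau$ generates $\Gal(K'/\Q)$, we conclude:
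\begin{equation}\label{eq:type}
\text{\itshape $N^*_{F_\ell}$ counts exactly the fields of type $\chi\om$.}
\end{equation}

\subsection{Background on discriminants}
We use the following standard facts \cite[Chapter III]{Se}. The different is multiplicative in towers, and its norm is the discriminant. At a prime of ramification index $e$ its exponent is at least $e-1$, with equality in the tame case. For a local extension generated by a root $y$ of an Eisenstein polynomial $f$, it is generated by $f'(y)$.

If $A$ is a product of number fields, then $v_p(\Disc A)$ can be computed over the maximal unramified extension of $\Q_p$, so it depends only on the action of $I_p$ on the homomorphisms $A\to\Qbar$. The orbit lengths are the ramification indices. In the tame case $v_p(\Disc A)$ is thus $[A:\Q]$ minus the number of orbits.

\begin{lemma}\label{lem:local}
Let $E$ be a field of type $\psi$.
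\begin{enumerate}
\item If $p$ is not totally ramified in $E$, the embeddings can be labelled so that $I_p$ acts by $j\mapsto\psi(s)j$. If moreover $\psi$ agrees on $I_p$ with the character of a quadratic field of discriminant $d$, then $v_p(\Disc E)=n\,v_p(d)$.
\item If $p$ is totally ramified in $E$, then $v_p(\Disc E)\geq 2n$. If also $p\neq\ell$, then equality holds and $\psi(I_p)=1$.
\item $E$ has $0$ or $n$ pairs of complex embeddings, according as $\psi$ sends complex conjugation to $1$ or $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $I_p$ is not transitive, so it fixes a point, which we label $0$. Under the extra hypothesis, it acts on $\{0\}$ and the $n$ pairs $\{\pm j\}$ just as it does for the algebra $\Q\times\Q(\sqrt d)^n$.

(2) The inequality is the bound $e-1$ above. For $p\ne\ell$ the ramification is tame, so equality holds and the image of $I_p$ is cyclic. A generator has no fixed point, so it is a translation.

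(3) Complex conjugation fixes a point by Lemma~\ref{lem:group}, so we may take it to act by $j\mapsto\pm j$.
\end{proof}

\subsection{The arithmetic of $D_\ell$-extensions}
Put $h=|\Cl(K)[\ell]|$. The next lemma is well known (compare \cite[\S10.1]{Co}). Its proof uses the Hilbert class field theorem \cite[Chapter VI]{Neu}: the Artin map is a $\Gal(K/\Q)$-equivariant isomorphism from $\Cl(K)$ to the Galois group of the maximal unramified abelian extension of $K$.

\begin{lemma}\label{lem:dihedral}
We have $N_{D_\ell}(D^n)=(h-1)/(\ell-1)$.
\end{lemma}

\begin{proof}
Let $E$ be a $D_\ell$-field, and let $k\subset E'$ be the quadratic subfield, of discriminant $d$. By Lemma~\ref{lem:group}, $p$ is totally ramified in $E$ exactly when $E'/k$ ramifies above $p$. So if $E'/k$ is unramified, Lemma~\ref{lem:local} gives $\Disc E=d^n$.

Conversely, suppose that $\Disc E=D^n$. By Lemma~\ref{lem:local}, $D$ and $d$ have the same sign, and the same valuation at each prime that is not totally ramified. A totally ramified prime has $v_p(D)\geq2$, so $p=2$, and then $v_2(D)=2$ and $d$ is odd. This would give $D=4d$ with $d\equiv1\pmod4$, which is not fundamental. Hence $k=K$ and $E'/K$ is unramified.

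The unramified cyclic extensions of $K$ of degree $\ell$ correspond to the $(h-1)/(\ell-1)$ subgroups of index $\ell$ in $\Cl(K)$. Conjugation inverts $\Cl(K)$, because $\mfa\bar\mfa$ is principal. So each of these extensions is dihedral over $\Q$, and is the closure of exactly one $D_\ell$-field up to isomorphism.
\end{proof}

\section{Kummer theory and $F_\ell$-fields}\label{sec:kummer}

Twist the action of $G$ on the group $\Qbar^\times$ by setting
\[
s*x=s(x)^{\chi(s)}.
\]
The fixed points of this action form the group $T=\{\al\in K^\times:\al\bar\al=1\}$. For $\al\in T$, the set $X_\al$ of $\ell$th roots of $\al$ is stable under $*$. If $\theta\in X_\al$, then
\begin{equation}\label{eq:affine}
s*(\z^j\theta)=\z^{\chi\om(s)j}\,(s*\theta),
\end{equation}
so $X_\al$ is a $G$-set of type $\chi\om$. We put $E_\al=\Q(\theta+\theta^{-1})$.

\begin{proposition}\label{prop:bij}
The rule $\al\mapsto E_\al$ gives a bijection from the subgroups of order $\ell$ in $T/T^\ell$ to the isomorphism classes of fields of type $\chi\om$. For $\al\notin T^\ell$ we have $E_\al K=K(\theta)$.
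\end{proposition}

\begin{proof}
The set $X_\al$ has a fixed point exactly when $\al\in T^\ell$. Suppose that $\al\notin T^\ell$, so that $X_\al$ is transitive by Lemma~\ref{lem:group}. The map $x\mapsto x+x^{-1}$ is injective on $X_\al$, since $\al\neq\pm1$, and it turns $*$ into the usual action. It therefore identifies $X_\al$ with the conjugates of $\theta+\theta^{-1}$. So $E_\al$ has degree $\ell$ and type $\chi\om$, and $E_\al K=K(\theta)$ by comparing degrees. Recall that two fields are isomorphic exactly when their $G$-sets of embeddings are.

If $\be=\al^k\ga^\ell$ with $\ga\in T$ and $\ell\nmid k$, then $x\mapsto x^k\ga$ is an isomorphism $X_\al\to X_\be$. Conversely, let $f\colon X_\al\to X_\be$ be an isomorphism. Some $s\in G$ acts on $X_\al$ as multiplication by $\z$. It has $\chi\om(s)=1$, so it acts on $X_\be$ as multiplication by some $\z^k$, with $\ell\nmid k$. Then $f(\z x)=\z^kf(x)$, and $\ga=f(x)/x^k$ does not depend on $x$. Hence $\ga$ is fixed by $*$, that is $\ga\in T$, and $\be=\al^k\ga^\ell$. Our map is thus well defined and injective.

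Now let $E$ have type $\chi\om$. Label the conjugates of a generator so that $s(x_j)=x_{\chi\om(s)j+c(s)}$, and form the Lagrange resolvents $r_k=\sum_{j\in\F_\ell}\z^{-kj}x_j$. Reindexing the sum gives
\[
s(r_k)=\z^{k\chi(s)c(s)}\,r_{k\chi(s)}.
\]
The $x_j$ are not all equal, so $r_k\neq0$ for some $k\neq0$ in $\F_\ell$. Taking $\chi(s)=-1$ shows that $r_{-k}\neq0$ too. The quotient $\theta=r_k/r_{-k}$ satisfies $s*\theta=\z^{2kc(s)}\theta$. Therefore $\al=\theta^\ell$ lies in $T$, and by \eqref{eq:affine} the map $x_j\mapsto\z^{2kj}\theta$ is an isomorphism of $G$-sets onto $X_\al$. So $\al\notin T^\ell$ and $E\cong E_\al$.
\end{proof}

For $\al\in T$, let $m(\al)$ be the product of the rational primes lying below some prime $\p$ of $K$ with $\ell\nmid v_\p(\al)$. Since $v_{\bar\p}(\al)=-v_\p(\al)$, these primes all split in $K$.

\begin{proposition}\label{prop:disc}
For $\al\in T\setminus T^\ell$ and $m=m(\al)$, we have
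\[
\Disc E_\al=\ell^a\,m^{\ell-1}(-D)^n
\]
with $a\in\{b,\ell\}$. If $\ell\mid m$, then $a=\ell$.
\end{proposition}

\begin{proof}
Write $E=E_\al$ and $L=EK=K(\theta)$. The signature is given by Lemma~\ref{lem:local}(3), as $\chi\om$ sends complex conjugation to the sign of $-D$. Let $\p$ be a prime of $K$ above $p$. Because $\ell$ is odd, $p$ is totally ramified in $E$ if and only if $\p$ is totally ramified in $L$. Note that $L/K$ is generated by an $\ell$th root of any element
\[
\be=\al^k\ga^\ell\qquad(\ell\nmid k,\ \ga\in K^\times).
\]

\emph{Primes dividing $m$.} Here $K_\p=\Q_p$, and we choose $\be$ with $v_\p(\be)=1$. Then $E\otimes\Q_p=L\otimes_KK_\p$ is defined by the Eisenstein polynomial $x^\ell-\be$, of discriminant $\pm\ell^\ell\be^{\ell-1}$. So $v_p(\Disc E)=v_p(\ell^\ell m^{\ell-1})$, as claimed.

\emph{Primes not dividing $\ell m$.} We choose $\be$ to be a unit at $\p$, and see that $\p$ is unramified in $L$. Since $\om(I_p)=1$, Lemma~\ref{lem:local}(1) gives $v_p(\Disc E)=n\,v_p(D)$.

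\emph{The prime $p=\ell$, when $\ell\nmid m$.} Put $e=v_\p(\ell)=1+v_\ell(D)$. We claim that $\be$ can be chosen so that
\begin{equation}\label{eq:dich}
v_\p(\be-1)=1\qquad\text{or}\qquad\be\equiv1\pmod{\ell\p}.
\end{equation}
If $e=1$, any $\be\equiv1\pmod\p$ will do, and we get one by making $\be$ a unit at $\p$ and raising it to the power $\ell^2-1$. If $e=2$, take $\be=\al^2\equiv\al\bar\al=1\pmod\p$. If $v_\p(\be-1)>1$, then $\be\equiv1+\ell t\pmod{\p^3}$ for some $t\in\Z$. Now $1=\be\bar\be\equiv1+2\ell t\pmod{\p^3}$ forces $\ell\mid t$, and the claim follows.

In the first case of \eqref{eq:dich}, the polynomial $(1+y)^\ell-\be$ is Eisenstein at $\p$, with derivative $\ell(1+y)^{\ell-1}$. So $\p=\mfP^\ell$ in $L$, and the different of $L/K$ has exponent $v_\mfP(\ell)=e\ell$ at $\mfP$. Below $\mfP$, the extension $E/\Q$ is totally ramified, while $K/\Q$ and $L/E$ are tame with ramification index $e$. Computing the different of $L/\Q$ at $\mfP$ through $K$ and through $E$, we get
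\[
e\ell+\ell(e-1)=(e-1)+e\,v_\ell(\Disc E).
\]
For both $e=1$ and $e=2$ this says $v_\ell(\Disc E)=\ell+n\,v_\ell(D)$, so $a=\ell$.

In the second case, let $\pi$ be a uniformizer of $K_\p$. As $e\leq\ell-1$, the polynomial
\[
\frac{(1+\pi y)^\ell-\be}{\ell\pi}
\]
has integral coefficients, and its reduction has the form $c_1y^\ell+y+c_0$, with derivative $1$. By Hensel's lemma it has a root in an unramified extension of $K_\p$. So $\ell$ is not totally ramified in $E$, and $I_\ell$ acts by $j\mapsto\chi\om(s)j$. This action is tame, whence
\[
v_\ell(\Disc E)=\ell-1-[\F_\ell^\times:\chi\om(I_\ell)].
\]
We have $\om(I_\ell)=\F_\ell^\times$. If $\ell\nmid D$, then $\chi(I_\ell)=1$ and the index is $1$. If $\ell\mid D$, then $\chi=\om^n$ on $I_\ell$ and the index is $\gcd(n+1,2n)$, which is $1$ for $\ell\equiv1\pmod 4$ and $2$ for $\ell\equiv3\pmod4$. In each case $v_\ell(\Disc E)=b+n\,v_\ell(D)$, so $a=b$.
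\end{proof}

It remains to count the classes with $m(\al)=1$. They form the group
\[
S=\{\al\in T:(\al)=\mfa^\ell\text{ for some fractional ideal }\mfa\}/T^\ell.
\]

\begin{lemma}\label{lem:selmer}
We have $|S|=h$ if $D<0$, and $|S|=\ell h$ if $D>0$.
\end{lemma}

\begin{proof}
Consider the homomorphism $S\to\Cl(K)[\ell]$ sending $\al$ to $[\mfa]$, and note that squaring is bijective on both groups. If $\mfb^\ell=(\be)$, then $\be/\bar\be$ maps to $[\mfb/\bar\mfb]=[\mfb]^2$, so the map is onto. Let $U$ be the group of units of norm $1$. If $\mfa=(\ga)$, then $\ga\bar\ga=\pm1$, so $\ga^2\in T$ and $\al^2\in UT^\ell$. The kernel is therefore the image of $U$, which is $U/U^\ell$. For $D>0$ we have $U\cong\{\pm1\}\times\Z$. For $D<0$ the group $U$ is finite of order prime to $\ell$, because $D\neq\ell^*$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:extra}(1)]
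By \eqref{eq:type} and Proposition~\ref{prop:bij}, the fields satisfying \eqref{eq:star} are the $E_\al$. As $m(\al)$ is prime to $D$, Proposition~\ref{prop:disc} shows that $\Disc E_\al$ has the form $\ell^a(-D)^n$ in just two cases: $m(\al)=1$ and $a\in\{b,\ell\}$, or $m(\al)=\ell$ and $a=2\ell-1$. This proves Theorem~\ref{thm:extra}(1). It also shows that the left side of Theorem~\ref{thm:main} is the number of subgroups of order $\ell$ in $S$. By Lemma~\ref{lem:selmer}, this number is
\[
\frac{h-1}{\ell-1}\quad\text{if $D<0$},\qquad
\frac{\ell h-1}{\ell-1}=\ell\cdot\frac{h-1}{\ell-1}+1\quad\text{if $D>0$}.
\]
Lemma~\ref{lem:dihedral} finishes the proof.
\end{proof}

For the remaining statement we need two more classical results \cite[Theorems 14.1 and 3.11]{W}: characters of $G$ of finite order are Dirichlet characters, and the discriminant of an abelian field is, up to sign, the product of the conductors of its characters.

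\begin{proof}[Proof of Theorem \ref{thm:extra}(2)]
Let $E$ have type $\psi$. Write $\psi_p$ and $\chi_p$ for the restrictions to $I_p$, and $\chi_{-4}$ for the character of $\Q(\sqrt{-1})$. We first show, for $p\neq\ell$, that $\psi_p=\chi_p$, up to a factor $\chi_{-4}$ when $p=2$.

If $p$ is totally ramified, Lemma~\ref{lem:local}(2) gives $\psi_p=1$ and $v_p(D)=2$, so $p=2$ and $\chi_p=\chi_{-4}$. Otherwise, by Lemma~\ref{lem:local}(1), $I_p$ acts for $E$ as it does for $\Q\times F$, where $F$ is the fixed field of $\ker\psi$. Hence
\[
n\,v_p(D)=\sum_{j=1}^{2n}v_p(\cond\psi^j).
\]
Suppose that $\psi_p^2\neq1$. For odd $p$, more than $n$ of the terms are positive, although $v_p(D)\leq1$. For $p=2$, the order of $\psi_p$ is a power of $2$, so the $n$ terms with $j$ odd are each at least $4$, although $v_2(D)\le3$. Thus $\psi_p^2=1$, and the sum equals $n\,v_p(\cond\psi)$. So $\psi_p$ and $\chi_p$ have order at most $2$ and the same conductor, which gives our claim.

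Every character $G\to\F_\ell^\times$ unramified outside $\ell$ is a power of $\om$. It follows that $\psi=\chi\om^k\chi_{-4}^{\epsilon}$ for some $k\in\Z$ and $\epsilon\in\{0,1\}$. The permutation $j\mapsto uj+c$ has sign $u^n$, so $\psi^n$ is the character of $\Q(\sqrt{\Disc E})$. Since $a$ is odd, this field is $\Q(\sqrt{\ell^*D^n})$, with character $(\chi\om)^n$. Comparing on $I_\ell$ shows that $k$ is odd. The signature of $E$ gives $\psi(-1)=-\chi(-1)$, and so $\epsilon=0$. Therefore $\psi=(\chi\om)^k$. Both $\psi$ and $\chi\om$ are surjective, so they have the same kernel, and $F=K'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:five}]
By the previous proof, each $F_5$-field counted has type $\chi\om$ or $\chi\om^3=\chi'\om$, where $\chi'=\chi\om^2$ is the character of $\Q(\sqrt{5D})$. Theorem~\ref{thm:extra}(1), for $D$ and for $5D$, shows that $a\in\{3,5\}$ in the first case and $a\in\{3,7\}$ in the second. Now add the identities of Theorem~\ref{thm:main} for $D$ and $5D$.
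\end{proof}

\section{Numerical examples}\label{sec:ex}

Let $P_\ell\in\Z[x]$ be the polynomial with $P_\ell(x+x^{-1})=x^\ell+x^{-\ell}$. Then $E_\al$ is defined by $P_\ell(x)-\Tr\al$, so the fields can be written down by hand. For instance, when $\ell=3$ and $D=5$, the group $S$ is generated by $\al=(3+\sqrt5)/2$. This gives $x^3-3x-3$, of discriminant $-27\cdot5$, which accounts for the term $+1$ in Theorem~\ref{thm:ON}.

The computations reported in \cite[\S5]{CRT} left one power of $13$ unobserved. In fact, for every $\ell\geq11$, all the exponents in Theorem~\ref{thm:main} occur. For $1\le k\le4$, let $\al>1$ be the unit of norm $1$ and trace $\ell^k+2$. It lies in $K=\Q\big(\sqrt{\ell^k(\ell^k+4)}\big)$, so $\ell\mid D$ exactly when $k$ is odd, and $D\neq1,\ell$ because $\ell^k+4$ is not a square. Every unit of norm $1$ exceeding $1$ is at least $(3+\sqrt5)/2$, whose $\ell$th power exceeds $\ell^4+2$. Hence $\al\notin T^\ell$. From $(\al-1)^2=\ell^k\al$ we see that $\be=\al$ falls in the first case of \eqref{eq:dich} for $k=1,2$, giving $a=\ell$, and in the second for $k=3,4$, giving $a=b$. For example, $P_{13}(x)-2199$ defines an $F_{13}$-field of discriminant $13^5(-28613)^6$.

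\begin{thebibliography}{CRT}

\bibitem[Co]{Co} H. Cohen, \emph{Advanced topics in computational number theory}, Graduate Texts in Mathematics 193, Springer, 2000.

\bibitem[CRT]{CRT} H. Cohen, S. Rubinstein-Salzedo, and F. Thorne, \emph{Identities for field extensions generalizing the Ohno--Nakagawa relations}, Compos. Math. \textbf{151} (2015), 2059--2075; arXiv:1405.1075.

\bibitem[CT]{CT} H. Cohen and F. Thorne, \emph{On $D_\ell$-extensions of odd prime degree $\ell$}, arXiv:1609.09153.

\bibitem[Gao]{Gao} X. Gao, \emph{On the Ohno--Nakagawa theorem}, arXiv:1608.00803.

\bibitem[Gas]{Ga} T. A. Gassert, \emph{Discriminants of Chebyshev radical extensions}, arXiv:1304.6055.

\bibitem[IK]{IK} M. Imaoka and Y. Kishi, \emph{On dihedral extensions and Frobenius extensions}, in Galois theory and modular forms, Dev. Math. 11, Kluwer, 2004.

\bibitem[Ki1]{K1} Y. Kishi, \emph{Imaginary cyclic fields of degree $p-1$ whose relative class numbers are divisible by $p$}, Proc. Japan Acad. Ser. A \textbf{77} (2001), no.~4.

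\bibitem[Ki2]{K2} Y. Kishi, \emph{The Spiegelungssatz for $p=5$ from a constructive approach}, Math. J. Okayama Univ. \textbf{47} (2005), 1--27.

\bibitem[Na]{N} J. Nakagawa, \emph{On the relations among the class numbers of binary cubic forms}, Invent. Math. \textbf{134} (1998), 101--138.

\bibitem[Ne]{Neu} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[OD1]{OD0} E. M. O'Dorney, \emph{A remarkable identity in class numbers of cubic rings}, arXiv:1608.00166.

\bibitem[OD2]{OD1} E. M. O'Dorney, \emph{Reflection theorems for number rings}, arXiv:2107.04727.

\bibitem[OD3]{OD2} E. M. O'Dorney, \emph{Composed varieties and reflection theorems of Ohno--Nakagawa type}, arXiv:2111.09784.

\bibitem[OD4]{OD3} E. M. O'Dorney, \emph{\'Etale algebras and the Kummer theory of finite Galois modules}, arXiv:2506.11310.

\bibitem[Og]{Og} H. Ogawa, \emph{Quadratic reduction of multiplicative group and its applications} (in Japanese), RIMS K\^oky\^uroku \textbf{1324} (2003).

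\bibitem[Oh]{O} Y. Ohno, \emph{A conjecture on coincidence among the zeta functions associated with the space of binary cubic forms}, Amer. J. Math. \textbf{119} (1997), 1083--1094.

\bibitem[Sc]{Sch} A. Scholz, \emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander}, J. Reine Angew. Math. \textbf{166} (1932), 201--203.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Wa]{W} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
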